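\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}^{\gamma}_{\alpha}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\,\mathrm{d}}

\begin{document}

\title{\sc Nonlocal Potentials and the Maximal Domain\\ of the Watson Resummation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bros, De Micheli and Viano justified the Watson resummation for a class of nonlocal potentials in a narrow sector of the complex angular momentum plane. We find the maximal sector. For each complex momentum we determine the best exponential bound on the partial scattering amplitude, and the largest sector in which poles are absent at infinity. For each physical momentum and scattering angle we give a necessary and sufficient condition on a sector for the resummation to hold throughout the class. The representation in the full half--plane is false. We also determine the exact common domain of holomorphy in $\cos\theta$ of the total amplitudes: it is bounded, and its boundary is a natural boundary for some potential of the class. Finally, pole trajectories exist through every point of the fourth quadrant, but the one nearest to a physical angular momentum cannot describe a narrow antiresonance.
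\end{abstract}

\section{Introduction}

The Watson transformation replaces the partial wave series by a sum over poles and a background integral in the plane of the complex angular momentum $\lambda$. What can be learnt from it depends on how widely the path of integration can be opened. For local Yukawian potentials the path can be moved to the line $\Real\lambda=-\frac12$, and this gives the analyticity of the amplitude in a cut plane of $\cos\theta$ \cite{DR}. Fast decrease of the potential is not enough for this. Daud\'e and Nicoleau \cite{DN} showed that a non--zero local potential with super--exponential decrease has infinitely many poles, which no vertical strip contains.

Nonlocal potentials arise from exchange forces between composite particles. Some families of them were studied early. Mitra and Anand \cite{MA} treated certain separable potentials. The paper \cite{Acta} proved meromorphy in $\lambda$ for another class and observed that the poles need not lie in the first quadrant. Chou and Dai \cite{CD} obtained bounds in the whole half--plane for two explicit kernels. Later, De Micheli and Viano \cite{DV} proposed to describe antiresonances (downward passages of a phase--shift through $\frac\pi2$) by poles in the fourth quadrant.

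A general theory was given by Bros, De Micheli and Viano \cite{BDV}. Their potentials decrease like $e^{-\alpha R}$ in each radial variable and like $e^{-\gamma\Real\lambda}$ in the angular momentum, with $\gamma>0$. They proved that the partial scattering amplitude $T$ is meromorphic for $\Real\lambda>-\frac12$ and for momenta $k$ in a cut strip. They also proved that in each sector
\begin{equation}\label{old}
|\Imag\lambda|\leqslant\frac{\gamma'}{3\pi}\Big(\Real\lambda+\frac12\Big),\qquad\gamma'<\gamma,
\end{equation}
$T$ has no poles of large modulus, $T$ decreases exponentially, and the Watson resummation is valid \cite[Theorems 4.13 and 5.1]{BDV}. We know of no later enlargement of this sector. The importance of reaching the full half--plane is explained in \cite[Remark 5.1]{BDV}, and the existence of antiresonance trajectories is left open there.

Here we determine exactly how far the theory extends. For $k>0$ the answer depends on one convex function,
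\begin{equation}\label{f}
f(y)=\gamma+2\arsinh\frac{\alpha}{k\cos(y/2)}\quad(|y|<\pi),\qquad f(y)=+\infty\quad(|y|\geqslant\pi).
\end{equation}
Put
\begin{equation}\label{slope}
s_k(\theta)=\min_{\theta<y<\pi}\frac{f(y)}{y-\theta}\quad(0\leqslant\theta<\pi),\qquad s_k(\pi)=+\infty .
\end{equation}
\textsl{At the scattering angle $\theta$, the Watson resummation holds throughout the class if and only if the slope of the upper edge of the sector is at most $s_k(0)$ and that of the lower edge is at most $s_k(\theta)$} (Theorem \ref{th:watson}). One has
\[
s_k(\theta)>\frac{\gamma+\beta(k)}{\pi-\theta}\quad(\theta<\pi),\qquad\beta(k)=2\arsinh\frac\alpha k .
\]
The slopes in \eqref{old} are therefore more than tripled at every energy, and the assumption $\gamma>0$ can be relaxed to $\gamma\geqslant0$. The sector opens up to the half--plane as $k\to0$, but never reaches it. The same function $f$ gives the exact domain of holomorphy in $\cos\theta$ (Theorem \ref{th:domain}), and the underlying bound on $T$ is optimal for complex $k$ as well (Theorems \ref{th:bound} and \ref{th:sharp}).

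The gain comes from not estimating the Green function as a whole. We split off a kernel of rank one, as is done in the classical study of threshold behaviour \cite{DR}, and show that the remainder tends to zero in the \textsl{entire} half--plane, away from its poles. All the exponential growth is then carried by one Bessel function, whose norm is found from Plancherel's formula. For the continuation in $\cos\theta$ we use Lindel\"of's method of rotating contours \cite{Lin} and Nehari's comparison of Legendre series with power series \cite{Neh}. The result on antiresonances uses the idea of the cross (or flat tube) theorem \cite{JP}.

Section \ref{se:review} collects what we need from \cite{BDV}. Section \ref{se:bounds} contains the bounds on $T$ and the examples which saturate them. Section \ref{se:watson} treats the Watson resummation and the $\cos\theta$--plane, and Section \ref{se:fourth} the fourth quadrant. The estimate of the Green function is proved in Appendix \ref{app}.

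\section{A review of the complex angular momentum formalism for nonlocal potentials}\label{se:review}

We use the variable $\nu=\lambda+\frac12$, which ranges over $\C^+=\{\Real\nu>0\}$ and has the physical values $\nu_\ell=\ell+\frac12$. Fix $\alpha>0$, $\varepsilon>0$, $\gamma\geqslant0$, and put
\[
\Omega=\{|\Imag k|<\alpha\}\setminus(-\infty,0],\qquad\Pi=\{\Imag k>-\alpha\}\setminus(-\infty,0].
\]
Let $w(R)=R^{1-\varepsilon}(1+R)^{1+2\varepsilon}$. The spaces
\[
X=L^2\big((0,\infty),w\,e^{2\alpha R}\rmd R\big),\qquad X^*=L^2\big((0,\infty),w^{-1}e^{-2\alpha R}\rmd R\big)
\]
are dual under the bilinear form $\langle\psi,x\rangle=\int_0^\infty\psi x\rmd R$.

\textbf{The class $\cN$.} It consists of the kernels $V(\nu;R,R')$ which are holomorphic in $\nu\in\C^+$, are real and symmetric for real $\nu$, and satisfy
\[
|V(\nu;R,R')|\leqslant V_*(R,R')\,e^{-\gamma\Real\nu},\qquad M\doteq\|V_*\|_{X\otimes X}<\infty .
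\]
Thus $V(\nu)$ maps $X^*$ to $X$ with norm at most $Me^{-\gamma\Real\nu}$. For $\gamma>0$ this is the class $\mathcal N^{\gamma}_{w^{(\varepsilon)},\alpha}$ of \cite{BDV}.

The radial equation is $\psi''+[k^2-(\nu^2-\frac14)R^{-2}]\psi=gV(\nu)\psi$, where $g$ is the coupling constant. The free regular solution and the free Green function are
\[
u(R)=\sqrt{\frac{\pi kR}2}\,J_\nu(kR),\qquad G(R,R')=-\frac{\rmi\pi}2\sqrt{RR'}\,J_\nu(kR_<)\,H^{(1)}_\nu(kR_>),
\]
with $R_<=\min(R,R')$ and $R_>=\max(R,R')$. The partial scattering amplitude is
\begin{equation}\label{T}
T(\nu,k)=-\frac gk\,\big\langle u,(1-gVG)^{-1}Vu\big\rangle .
\end{equation}

\begin{proposition}[{\cite[Section 4 and Appendices]{BDV}}]\label{pr:BDV}
The function $u$ is holomorphic in $\C^+\times\Omega$ with values in $X^*$. The function $G$ is holomorphic in $\C^+\times\Pi$ with values in the Hilbert--Schmidt operators from $X$ to $X^*$. The Fredholm--Smithies determinant $\sigma$ of $1-gVG$ is holomorphic in $(\nu,k,g)\in\C^+\times\Pi\times\C$, and vanishes exactly where this operator is not invertible in $X$. The product $\sigma T$ is holomorphic in $\C^+\times\Omega\times\C$.
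\end{proposition}

The case $\gamma=0$ follows from the case $\gamma=1$ on replacing $V$ by $e^{-\nu}V$ and $g$ by $ge^\nu$. From now on $g$ is fixed and omitted from the notation.

We call $k>0$ \textsl{regular} if $\sigma(\nu_\ell,k)\neq0$ for all integers $\ell\geqslant0$. For real $g$ this means that no bound state is embedded in the continuum at the energy $k^2$ \cite[Subsection 3.3]{BDV}. For regular $k$ the total scattering amplitude is
\begin{equation}\label{F}
F(k,z)=\frac1k\sum_{\ell=0}^\infty2\nu_\ell\,T(\nu_\ell,k)\,P_\ell(z),\qquad z=\cos\theta .
\end{equation}

\section{Optimal boundedness properties of the partial scattering amplitude in complex $(\nu,k)$--space}\label{se:bounds}

\subsection{The function $h_k$ and the sector $\Sigma_k$}

For $k\in\Omega$ and $\Real p\geqslant\alpha$ put
\[
\zeta_k(p)=\gamma+2\log\big(p+\sqrt{p^2+k^2}\,\big)-2\log k ,
\]
where $\sqrt{p^2+k^2}=\sqrt{p+\rmi k}\sqrt{p-\rmi k}$ and all branches are principal. This square root has positive real part. We have
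\begin{gather}
p=k\sinh\tfrac12(\zeta_k-\gamma),\qquad|\Imag\zeta_k+2\arg k|<\pi,\label{z1}\\
\zeta_k(p)=\gamma+2\log(2p)-2\log k+o(1)\qquad(|p|\to\infty).\label{z2}
\end{gather}
If $\Real\zeta_k=\gamma$, then \eqref{z1} gives $\Real p\leqslant|\Imag k|$, which is excluded. Hence $\Real\zeta_k>\gamma$ everywhere, by \eqref{z2} and connectedness. The function $\zeta_k$ enters through the Laplace transform \cite[\S13.2]{Wat}
\begin{equation}\label{laplace}
e^{-\gamma\nu/2}\int_0^\infty e^{-pR}J_\nu(kR)\rmd R=\frac{e^{-\nu\zeta_k(p)/2}}{\sqrt{p^2+k^2}} .
\end{equation}
With the notation $x_-=\max(-x,0)$, we define
\begin{equation}\label{h}
\begin{split}
h_k(\nu)&=\sup_{\Real p>\alpha}\big[-\Real(\nu\zeta_k(p))\big],\\
\Sigma_k&=\{\nu\in\C^+:\ h_k(\nu)\leqslant2\pi(\Imag\nu)_-\}.
\end{split}
\end{equation}
The function $h_k$ is convex, positively homogeneous, and negative on the positive axis. So $\Sigma_k$ is an angular sector around that axis. From \eqref{z1},
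\begin{equation}\label{crude}
h_k(\nu)\leqslant-\gamma\Real\nu+\pi|\Imag\nu|-2\arg k\,\Imag\nu\leqslant-\gamma\Real\nu+3\pi|\Imag\nu| .
\end{equation}
Hence $\Sigma_k$ always contains the sectors \eqref{old}. \textsl{If $\arg k\leqslant\frac\pi2$, it contains the whole fourth quadrant.}

\textbf{The case $k>0$.} If $\zeta_k=x+\rmi y$, then $\Real p=k\sinh\frac{x-\gamma}2\cos\frac y2$. Thus $\zeta_k$ maps $\{\Real p>\alpha\}$ conformally onto $\{x>f(y)\}$, with $f$ given by \eqref{f}. The function $f$ is even, $f(0)=\gamma+\beta(k)$, and on $(-\pi,\pi)$
\begin{equation}\label{convex}
f'(y)=\frac{\alpha\tan(y/2)}{\sqrt{\alpha^2+k^2\cos^2(y/2)}},\qquad f''(y)\geqslant\frac{\alpha}{2\sqrt{\alpha^2+k^2}} .
\end{equation}
For $t>0$ and real $s$,
\begin{equation}\label{legendre}
h_k(t(1+\rmi s))=tf^*(s),\qquad f^*(s)\doteq\sup_y\,[sy-f(y)]\leqslant\pi|s|-f(0).
\end{equation}
Comparison with \eqref{slope} shows that, for $0\leqslant\theta\leqslant\pi$,
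\begin{equation}\label{equiv}
h_k(\nu)\leqslant\theta\,|\Imag\nu|\quad\Longleftrightarrow\quad|\Imag\nu|\leqslant s_k(\theta)\Real\nu .
\end{equation}

\subsection{Bounds on the free solution and on the Green function}

\begin{lemma}\label{le:u}
Let $N(\nu,k)=|k|^{-1}e^{-\gamma\Real\nu}\|u\|^2_{X^*}$.
\begin{itemize}
\item[\rm(i)] $N(\nu,k)\,e^{-h_k(\nu)}$ is bounded in $\C^+\times\Omega$, and tends to zero as $|\nu|+|k|\to\infty$ in this set.
\item[\rm(ii)] For fixed $k>0$, $\ N(\nu,k)\leqslant C_k(\Real\nu)^{-\frac32-\varepsilon}e^{h_k(\nu)}$ in $\C^+$.
\end{itemize}
\end{lemma}

\begin{proof}
We have
\[
\frac R{w(R)}\leqslant(1+R)^{-1-\varepsilon}=\frac{2^{1+\varepsilon}}{\Gamma(1+\varepsilon)}\int_0^\infty\eta^\varepsilon e^{-2\eta}e^{-2\eta R}\rmd\eta .
\]
Plancherel's formula and \eqref{laplace} therefore give
\begin{equation}\label{planch}
Ne^{-h_k(\nu)}\leqslant C\int_0^\infty\eta^\varepsilon e^{-2\eta}I_\eta\rmd\eta,\qquad
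I_\eta=\int_{\Real p=\alpha+\eta}\frac{e^{-\Real(\nu\zeta_k(p))-h_k(\nu)}}{|p^2+k^2|}\,|\mathrm dp| .
\end{equation}

(i) The numerator in $I_\eta$ is at most one. Hence
\begin{equation}\label{Ieta}
I_\eta\leqslant\int_{-\infty}^{\infty}\frac{\mathrm dq}{\sqrt{\eta^2+(q+\Real k)^2}\,\sqrt{\eta^2+(q-\Real k)^2}}\leqslant\frac\pi\eta ,
\end{equation}
which proves boundedness. Let $|\nu_j|+|k_j|\to\infty$. By dominated convergence it suffices to find a subsequence along which $I_\eta\to0$ for each $\eta$.

If $|k_j|\to\infty$, this follows from \eqref{Ieta}, since the integral there is the scalar product of an $L^2$ function with a distant translate of itself.

Otherwise we may assume that $k_j\to k_\infty$, $|\nu_j|\to\infty$ and $\nu_j/|\nu_j|\to\nu_\infty$; the value $k_\infty=0$ is allowed. The function $\chi(p)=2\Real[\nu_\infty\log(p+\sqrt{p^2+k_\infty^2}\,)]$ is harmonic and not constant in $\Real p>\alpha$. So for each $p$ in this open half--plane there is a $p'$ in it with $\chi(p')<\chi(p)$. Then
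\begin{align*}
\Real(\nu_j\zeta_{k_j}(p))+h_{k_j}(\nu_j)&\geqslant\Real\big[\nu_j(\zeta_{k_j}(p)-\zeta_{k_j}(p'))\big]\\
&=|\nu_j|\,[\chi(p)-\chi(p')+o(1)]\longrightarrow+\infty ,
\end{align*}
and $I_\eta\to0$ by dominated convergence.

(ii) In the double integral \eqref{planch} take $\zeta_k=f(y)+d+\rmi y$ as the variable, with $d>0$ and $|y|<\pi$. The area element divided by $|p^2+k^2|$ becomes one quarter of the area element in $(d,y)$. Moreover
\[
\eta=\alpha\big(\cosh\tfrac d2-1\big)+\sqrt{\alpha^2+k^2\cos^2\tfrac y2}\ \sinh\tfrac d2 ,
\]
so that $\eta^\varepsilon e^{-2\eta}\leqslant C_kd^{\,\varepsilon}$. Let $\nu=t(1+\rmi s)$, and let $y_s$ be defined by $f'(y_s)=s$. By \eqref{convex} and \eqref{legendre},
\[
\Real(\nu\zeta_k)+h_k(\nu)\geqslant td+c_k\,t\,(y-y_s)^2,\qquad c_k>0 .
\]
Integration over $d$ gives a factor $t^{-1-\varepsilon}$, and integration over $y$ a factor $t^{-1/2}$.
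\end{proof}

For $\nu\notin\Z$, the identity $\rmi\sin\pi\nu\,H^{(1)}_\nu=J_{-\nu}-e^{-\rmi\pi\nu}J_\nu$ gives
\begin{equation}\label{split}
\begin{gathered}
G=G_0+\frac{c(\nu)}k\,u\otimes u,\qquad c(\nu)=\frac{2\rmi}{e^{2\pi\rmi\nu}-1},\\
G_0(R,R')=-\frac{\pi\sqrt{RR'}}{2\sin\pi\nu}\,J_\nu(kR_<)\,J_{-\nu}(kR_>).
\end{gathered}
\end{equation}
On the set $\cP=\{\nu\in\C^+:\dist(\nu,\Z)\geqslant\frac14\}$ we have $|c(\nu)|\leqslant Ce^{-2\pi(\Imag\nu)_-}$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{le:G}
The Hilbert--Schmidt norm of $G_0:X\to X^*$ tends to zero as $|\nu|+|k|\to\infty$ in $\cP\times\Omega$.
\end{lemma}

\subsection{The amplitude in the sector $\Sigma_k$}

\begin{theorem}\label{th:bound}
Let $V\in\cN$ and $g\in\C$. There is a number $r$, depending only on $\alpha,\varepsilon,\gamma$ and $|g|M$, with the following property. If $k\in\Omega$, $\nu\in\Sigma_k$, $|\nu|\geqslant\frac14$ and $|\nu|+|k|\geqslant r$, then $\sigma(\nu,k)\neq0$ and
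\begin{equation}\label{main}
|T(\nu,k)|\leqslant2|g|M\,N(\nu,k)\leqslant C_\varepsilon\,|g|M\,e^{h_k(\nu)} .
\end{equation}
\end{theorem}

\begin{proof}
For $\nu\in\cP$, formula \eqref{split} gives
\[
\|e^{-\gamma\nu}G\|\leqslant\|G_0\|+Ce^{-2\pi(\Imag\nu)_-}N(\nu,k).
\]
By Lemmas \ref{le:u}(i) and \ref{le:G}, the right side tends to zero as $|\nu|+|k|\to\infty$ with $\nu\in\cP\cap\Sigma_k$. By \eqref{crude}, it also does so with $\nu\in\cP$ and $|\Imag\nu|\leqslant\frac14$. The latter set contains the circles $|\nu-n|=\frac14$, $n=1,2,\ldots$, and $e^{-\gamma\nu}G$ is holomorphic inside them. The maximum principle extends the estimate to the discs. Thus $\|gVG\|\leqslant\frac12$ in the stated range if $r$ is large, and \eqref{main} follows from \eqref{T}.
\end{proof}

In the sector \eqref{old}, inequalities \eqref{main} and \eqref{crude} give back the bound $Ce^{-(\gamma-\gamma')\Real\lambda}$ of \cite{BDV}, uniformly in $k\in\Omega$.

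We also need a description of $T$ outside $\Sigma_k$. Enlarge $r$ so that $\|gVG_0\|\leqslant\frac12$ for all $\nu\in\cP$ with $|\nu|\geqslant r$. On this set the function
\begin{equation}\label{B}
B(\nu,k)=-\frac gk\big\langle u,(1-gVG_0)^{-1}Vu\big\rangle
\end{equation}
is holomorphic, and $|B|\leqslant2|g|MN$. By \eqref{split}, the vector $x=(1-gVG)^{-1}gVu$ satisfies $(1-gVG_0)x=(1-cT)\,gVu$. Therefore
\begin{equation}\label{TB}
T=B-cBT,\qquad\text{that is,}\qquad T=\frac B{1+cB} .
\end{equation}

\subsection{Separable potentials which saturate the bounds}

Neither the function $h_k$ nor the sector $\Sigma_k$ can be improved, for any $k$.

\begin{theorem}\label{th:sharp}
Let $k\in\Omega$, $g\neq0$, and let $\nu_*\in\C^+$ be non--real.
\begin{itemize}
\item[\rm(i)] If $\nu_*\in\Sigma_k$ and $h'<h_k(\nu_*)$, there is a $V\in\cN$ such that
\[\lim_{t\to+\infty}t^{-1}\log|T(t\nu_*,k)|>h'.\]
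\item[\rm(ii)] If $\nu_*\notin\Sigma_k$, there is a $V\in\cN$ such that $T(\cdot,k)$ has a sequence of poles tending to infinity between the positive axis and the ray through $\nu_*$.
\end{itemize}
Both conclusions persist if $V$ is multiplied by a non--zero real constant.
\end{theorem}

\begin{proof}
For $\Real p>\alpha$ the real function
\begin{equation}\label{vp}
v_p(R)=R^{-1/2}\big(e^{-pR}+e^{-\bar pR}\big)
\end{equation}
belongs to $X$. Take $V=e^{-\gamma\nu}v\otimes v$ with $v=v_p$. Then
\begin{equation}\label{Bsep}
B=-\frac gk\,\frac{e^{-\gamma\nu}\langle u,v\rangle^2}{1-ge^{-\gamma\nu}\langle G_0v,v\rangle},
\end{equation}
and the denominator tends to one in $\cP$ by Lemma \ref{le:G}. Suppose that a non--real $\nu'\in\C^+$ satisfies
\begin{equation}\label{dom}
\Real(\nu'\zeta_k(p))<\Real(\nu'\zeta_k(\bar p)).
\end{equation}
By \eqref{laplace}, as $\nu\to\infty$ in a small angle around the ray through $\nu'$,
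\begin{equation}\label{asym}
B=A\,e^{-\nu\zeta_k(p)}(1+o(1)),\qquad A=-\frac{\pi g}{2(p^2+k^2)}\neq0 .
\end{equation}
Multiplying $V$ by a constant only changes $A$.

(i) The set of $p$ with $-\Real(\nu_*\zeta_k(p))>h'$ is open and non--empty. By \eqref{z2}, the harmonic function $\Real[\nu_*(\zeta_k(p)-\zeta_k(\bar p))]$ is not identically zero, so it is non--zero at some point $p$ of this set. Exchanging $p$ and $\bar p$ if necessary, we remain in the set and obtain \eqref{dom} with $\nu'=\nu_*$. On this ray $cB\to0$ by Lemma \ref{le:u}(i). Hence $T/B\to1$, and \eqref{asym} gives the claim.

(ii) Let $\pm$ be the sign of $\Imag\nu_*$. Put $\tilde\zeta=\zeta_k$ for the upper sign and $\tilde\zeta=\zeta_k+2\pi\rmi$ for the lower sign. Let $\varphi(p)=\frac\pi2\mp\arg\tilde\zeta(p)$, which is positive. For $\nu$ in the quadrant of $\nu_*$, the number $\Real(\nu\tilde\zeta(p))$ has the sign of $\varphi(p)-|\arg\nu|$. So the assumption says that the open set $\{p:\varphi(p)<|\arg\nu_*|\}$ is non--empty.

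By \eqref{z2}, $\varphi(p)-\varphi(\bar p)\sim\mp2\arg p/\log|p|$ on non--real rays, so this harmonic function is not identically zero. As in (i), we find a point of the set with $\varphi(p)<\varphi(\bar p)$. Then $\nu'=e^{\pm\rmi\varphi(p)}$ satisfies \eqref{dom}, and around its ray
\[
1+cB=1\mp2\rmi A\,e^{-\nu\tilde\zeta(p)}(1+o(1)).
\]
The zeros of $1\mp2\rmi Ae^{-\nu\tilde\zeta(p)}$ form an arithmetic progression with step $2\pi\rmi/\tilde\zeta(p)$, which is parallel to $\nu'$. By Rouch\'e's theorem, applied on small circles of fixed radius, $1+cB$ vanishes near each of those which lie far enough in the direction $\nu'$. At such a zero $B\neq0$, so $T$ has a pole by \eqref{TB}.
\end{proof}

\section{Watson resummation in the maximal sector. Analyticity in $\cos\theta$}\label{se:watson}

In this section $k>0$ and the real number $g\neq0$ are fixed.

\subsection{The maximal sector}

For $0<\delta<\frac12$ and finite positive $s_+,s_-$, let
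\[
\Lambda=\{\nu:\ \Real\nu>\delta,\ -s_-\Real\nu<\Imag\nu<s_+\Real\nu\},
\]
and put
\[
W(\nu)=\frac{2\nu\,T(\nu,k)\,P_{\nu-1/2}(-\cos\theta)}{k\,\sin\pi(\nu-\frac12)} .
\]
As in \cite[Theorem 5.1]{BDV}, we say that \textsl{the Watson resummation holds in $\Lambda$} if $T(\cdot,k)$ has finitely many poles $\nu^{(1)},\ldots,\nu^{(m)}$ in $\overline\Lambda$ and
\begin{equation}\label{watson}
F(k,\cos\theta)=\frac\rmi2\int_\Gamma W(\nu)\rmd\nu-\pi\sum_{j=1}^m\Res_{\nu^{(j)}}W ,
\end{equation}
with an absolutely convergent integral. Here $\Gamma$ is the boundary of $\Lambda$, with $\Lambda$ on its right, indented outwards around any pole which lies on it.

\begin{theorem}\label{th:watson}
Let $0<\theta\leqslant\pi$. The Watson resummation holds in $\Lambda$ for every $V\in\cN$ for which $k$ is regular if and only if
\[
s_+\leqslant s_k(0)\qquad\text{and}\qquad s_-\leqslant s_k(\theta).
\]
\end{theorem}

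\begin{proof}
We use the classical formula \cite[\S3.9.1]{Erd}
\begin{equation}\label{P}
P_{\nu-1/2}(\cos\vartheta)=\sqrt{\frac2{\pi\nu\sin\vartheta}}\,\Big[\cos\Big(\nu\vartheta-\frac\pi4\Big)+O\big(|\nu|^{-1}e^{\vartheta|\Imag\nu|}\big)\Big],
\end{equation}
valid for fixed $\vartheta\in(0,\pi)$ as $|\nu|\to\infty$ in $\C^+$. We take $\vartheta=\pi-\theta$.

\emph{Sufficiency.} By \eqref{equiv}, $\overline\Lambda\subset\Sigma_k$, and $h_k(\nu)\leqslant\theta|\Imag\nu|$ in $\overline\Lambda$. By Theorem \ref{th:bound} there are finitely many poles in $\overline\Lambda$. Let $\nu$ be large, and let it lie on $\Gamma$ or on a segment $\overline\Lambda\cap\{\Real\nu=n\}$ with $n$ an integer. If $\theta<\pi$, then \eqref{main}, Lemma \ref{le:u}(ii) and \eqref{P} give
\[
|W(\nu)|\leqslant C\,|\nu|\cdot|\nu|^{-\frac32-\varepsilon}e^{h_k(\nu)}\cdot|\nu|^{-\frac12}e^{-\theta|\Imag\nu|}\leqslant C|\nu|^{-1-\varepsilon}.
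\]
If $\theta=\pi$, the Legendre function equals one, and \eqref{legendre} gives the stronger bound $|W|\leqslant C|\nu|e^{-f(0)\Real\nu}$. So the integral over $\Gamma$ converges absolutely, and the segments contribute $O(n^{-\varepsilon})$. The residue of $W$ at $\nu_\ell$ is $1/\pi$ times the $\ell$th term of \eqref{F}. The residue theorem gives \eqref{watson}.

\emph{Necessity.} If $s_+>s_k(0)$, then $1+\rmi s_+\notin\Sigma_k$. Theorem \ref{th:sharp}(ii) provides a potential with infinitely many poles in $\Lambda$.

If $s_->s_k(\theta)$, then $\theta<\pi$, and $\nu_*=1-\rmi s_-$ is a point of $\Sigma_k$ with $h_k(\nu_*)>\theta s_-$. Theorem \ref{th:sharp}(i) and \eqref{P} provide a potential for which $|W|$ grows exponentially on the lower edge.

In both cases $k$ becomes regular when $V$ is multiplied by a small constant. Indeed $\sup_\ell\|e^{-\gamma\nu_\ell}G(\nu_\ell,k)\|$ is finite, by the proof of Theorem \ref{th:bound}.
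\end{proof}

\begin{remark}
For $\theta<\pi$, allowing an infinite series of poles would not restore the representation in the half--plane. Take \eqref{vp} with $\Imag\zeta_k(p)<-\theta$. Since $\zeta_k(\bar p)=\overline{\zeta_k(p)}$ for real $k$, both \eqref{asym} and the relation $T/B\to1$ hold whenever $\Imag\nu\to-\infty$. So $|W|$ grows exponentially on the lower half of every vertical line.
\end{remark}

\subsection{The exact domain of holomorphy in $\cos\theta$}

Let $\mathcal E_x$ be the interior of the ellipse with foci $\pm1$ and major semi--axis $\cosh x$. In \cite{BDV}, $F(k,\cdot)$ is continued to $\mathcal E_\gamma$ and to $\mathcal E_{\beta(k)}$. We define
\begin{gather}
b(y)=\min\Big\{f(2\pi-y),\ f(y),\ 2f\Big(\frac y2\Big),\ 3f\Big(\frac y3\Big),\ \ldots\Big\}\qquad(0\leqslant y\leqslant2\pi),\label{b}\\
\cD_k=\{\cosh(x+\rmi y):\ 0\leqslant y<2\pi,\ 0\leqslant x<b(y)\}.\notag
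\end{gather}
Since $nf(y/n)\geqslant nf(0)$, only finitely many terms matter in \eqref{b}. Thus $b$ is finite and continuous, with $b(0)=b(2\pi)=f(0)$ and $b>f(0)$ elsewhere. So $\cD_k$ is a bounded domain which strictly contains $\mathcal E_{\gamma+\beta(k)}$.

\begin{theorem}\label{th:domain}
{\rm(i)} If $V\in\cN$ and $k$ is regular, $F(k,\cdot)$ is holomorphic in $\cD_k$.

{\rm(ii)} There is a separable $V\in\cN$, for which $k$ is regular, such that $F(k,\cdot)$ cannot be continued across any boundary point of $\cD_k$.
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
Write $\tau=x+\rmi y$. By \eqref{main}, the series
\[
\Phi(\tau)=\sum_{\ell=0}^\infty2\nu_\ell\,T(\nu_\ell,k)\,e^{\nu_\ell\tau}
\]
converges for $x<f(0)$. We first continue it to $\{0<y<2\pi,\ x<b(y)\}$.

Choose an integer $L\geqslant r$ such that $\Sigma_k$ contains $\{\Real\nu\geqslant L,\ \Imag\nu\leqslant1\}$. For a function $Y(\nu)$ put
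\[
I_\pm[Y](\tau)=\int_{L\pm\rmi}^{+\infty\pm\rmi}\frac{2\nu\,Y(\nu)\,e^{\nu\tau}}{1+e^{2\pi\rmi\nu}}\rmd\nu .
\]
By the residue theorem, $\Phi$ differs from $I_+[T]-I_-[T]$ by an entire function. Iterating \eqref{TB} $m$ times, we get for $x<f(0)$
\begin{equation}\label{dec}
\Phi=\sum_{n=1}^mI_+\big[(-c)^{n-1}B^n\big]-I_-[T]+I_+\big[(-cB)^mT\big]+\text{(entire function)}.
\end{equation}
By \eqref{legendre}, the term containing $(-cB)^mT$ is holomorphic for $x<(m+1)f(0)$. This covers the required region if $m$ is large.

In the quadrant $\{\Real\nu\geqslant L,\ \Imag\nu\geqslant1\}$ the function $c^{n-1}B^n$ is holomorphic and $O(e^{nh_k(\nu)})$. Rotate the path of the $n$th term to the ray $\nu=L+\rmi+t(1+\rmi s)$, $t\geqslant0$, where $s\geqslant0$. On this ray $h_k(\nu)\leqslant C+tf^*(s)$, so the rotated integral is holomorphic in the half--plane $x<sy-nf^*(s)$. By Cauchy's theorem, the integrals for two values of $s$ agree when $y$ is bounded and $x$ is sufficiently negative. They therefore agree in the whole intersection of their half--planes. Since $f$ is even, convex and lower semicontinuous,
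\[
\sup_{s\geqslant0}\,[sy-nf^*(s)]=nf(y/n)\qquad(y\geqslant0).
\]
Hence the $n$th term continues to $\{0<y<2\pi,\ x<nf(y/n)\}$.

In the quadrant $\{\Real\nu\geqslant L,\ \Imag\nu\leqslant-1\}$ the function $T$ itself is holomorphic and $O(e^{h_k(\nu)})$, and $(1+e^{2\pi\rmi\nu})^{-1}=O(|e^{-2\pi\rmi\nu}|)$. Rotating downwards in the same way, we continue $I_-[T]$ to $\{0<y<2\pi,\ x<f(2\pi-y)\}$. This gives the continuation of $\Phi$.

Consequently the power series $\phi(\xi)=\sum_\ell2\nu_\ell T(\nu_\ell,k)\xi^\ell$ is holomorphic in the star--shaped domain $S=\{e^{x+\rmi y}:x<b(y)\}\cup\{0\}$, which contains the closed unit disc. If $z=\cosh\tau\in\cD_k$, both roots $e^{\pm\tau}$ of $\xi^2-2z\xi+1$ lie in $S$. Consider
\begin{equation}\label{nehari}
\frac1{2\pi\rmi k}\oint\frac{\phi(\xi)\rmd\xi}{\sqrt{\xi^2-2z\xi+1}},
\end{equation}
taken along a Jordan curve in $S$ around both roots. The square root is the one which is holomorphic outside the curve and asymptotic to $\xi$. Any two such curves are enclosed by a third, so \eqref{nehari} does not depend on the curve, and it is holomorphic in $z\in\cD_k$. For $z\in[-1,1]$ we may use a circle of radius slightly larger than one. The expansion $(\xi^2-2z\xi+1)^{-1/2}=\sum_\ell P_\ell(z)\xi^{-\ell-1}$ then shows that \eqref{nehari} equals $F(k,z)$.
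\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We use the potentials $V=e^{-\gamma\nu}v\otimes v$, with $v$ in the closed ball $\mathcal B$ of real elements of $X$ defined by
\[
|g|\,\|v\|_X^2\,\sup_\ell\|e^{-\gamma\nu_\ell}G(\nu_\ell,k)\|\leqslant\tfrac12 .
\]
For these potentials $k$ is regular, each $T(\nu_\ell,k)$ is continuous in $v$, and $|T(\nu_\ell,k)|\leqslant Ce^{-f(0)\ell}$ uniformly in $v$. So the amplitude $F_v$ depends continuously on $v$ at each point of $\mathcal E_{f(0)}$.

\emph{Step 1: singularities close to the boundary.} Where they are finite, the first function in \eqref{b} is strictly decreasing, and the others have the distinct positive derivatives $f'(y/n)$. Any two of them therefore cross at most once. So, for all but finitely many $y\in(0,2\pi)$, the minimum is attained by just one function. Fix such a $y$.

Let $f_a$ and $b_a$ denote $f$ and $b$ with $\alpha$ replaced by $a$. For $a>\alpha$ close to $\alpha$, the corresponding function alone gives the minimum $x_*=b_a(y)$, and $x_*\to b(y)$ as $a\to\alpha$. Put $\tau_*=x_*+\rmi y$. The line $\Real p=a$ is mapped by $\zeta_k$ onto the graph of $f_a$. We can thus choose $p$ on this line so that
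\[
\begin{array}{ll}
n\,\zeta_k(p)=\tau_*&\text{if }x_*=nf_a(y/n),\\[2pt]
\zeta_k(p)+2\pi\rmi=\tau_*&\text{if }x_*=f_a(2\pi-y).
\end{array}
\]
Let $v=v_0+\kappa v_p\in\mathcal B$, where $v_0\in C_c(0,\infty)$ is real and $\kappa\neq0$. We claim that
\begin{equation}\label{blow}
|F_v(k,\cosh(x+\rmi y))|\longrightarrow\infty\qquad\text{as }x\uparrow x_* .
\end{equation}
The potential belongs to $\mathcal N^\gamma_{a'}$ for every $a'<a$. By part (i), $\Phi$ and $F_v$ continue along this path for all $x<x_*$. Use \eqref{dec} with $a'$ close to $a$ and $m$ large. All its terms are then holomorphic near $\tau_*$, except the one which corresponds to the minimum.

In that term rotate the path to slope $+1$ in the first case, and to slope $-1$ in the second. As $\zeta_k(\bar p)=\overline{\zeta_k(p)}$, condition \eqref{dom} holds in this direction. Moreover $\langle u,v_0\rangle$ decreases there faster than any exponential, by Lemma \ref{le:u} and \eqref{legendre} with $\alpha$ arbitrarily large. So \eqref{Bsep} gives \eqref{asym}, with $\kappa^2A$ in place of $A$. On the upper ray $c\to-2\rmi$, and on the lower ray $T/B\to1$. In both cases the integrand, at $\tau=x+\rmi y$, is
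\[
A'\,\nu\,e^{-\nu(x_*-x)}(1+o(1)),\qquad A'\neq0 ,
\]
where the term $o(1)$ does not depend on $x$. Therefore $\Phi(x+\rmi y)\sim\pm A'(x_*-x)^{-2}$.

Now collapse the curve in \eqref{nehari} onto the broken line from $e^{-\tau}$ to $e^{\rmi y}$ to $e^\tau$. The first segment lies in the closed unit disc, and its contribution stays bounded as $x\uparrow x_*$. The second contributes
\[
\int_0^x\frac{\Phi(x'+\rmi y)\,K(x,x')}{\sqrt{x-x'}}\rmd x',
\]
where $K$ is continuous and non--zero for $0\leqslant x'\leqslant x$ and $x$ near $x_*$. Substitute $x-x'=(x_*-x)t$. Dominated convergence shows that the integral is asymptotic to a non--zero multiple of $(x_*-x)^{-3/2}$. This proves \eqref{blow}.

\emph{Step 2: Baire's theorem.} For rational numbers $0<y_1<y_2<2\pi$ and an integer $j\geqslant1$, put
\[
\mathcal R=\{\cosh(x+\rmi y):\ y_1<y<y_2,\ 0<x<b(y)+1/j\}.
\]
Consider the set of those $v\in\mathcal B$ for which $F_v$ continues holomorphically to $\mathcal R$, with modulus at most $j$. This set is closed, by Montel's theorem and the continuity in $v$ noted above.

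It has no interior point. Indeed, the compactly supported $v_0$ in the interior of $\mathcal B$ are dense. If we take $y\in(y_1,y_2)$ and $a$ in Step 1 so that $x_*<b(y)+1/j$, then \eqref{blow} excludes $v_0+\kappa v_p$ for all small $\kappa\neq0$.

If $F_v$ continues across some boundary point of $\cD_k$, then $v$ lies in one of these countably many sets. By Baire's theorem they do not cover $\mathcal B$.
\end{proof}

\section{Poles in the fourth quadrant and antiresonances}\label{se:fourth}

In this section $g\neq0$ is real. For $k>0$ the sector $\Sigma_k$ contains the fourth quadrant. Theorem \ref{th:bound} thus shows that \textsl{the zeros of $\sigma$ with $k>0$, $\Imag\nu\leqslant0$ and $|\nu|\geqslant\frac14$ form a bounded subset of $\C^2$.} In particular, the real part of a trajectory in the fourth quadrant can reach only finitely many of the values $\nu_\ell$.

\subsection{Existence of trajectories}

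\begin{proposition}\label{pr:exist}
Let $k_0>0$, let $\nu_*\in\C^+$ be non--real, and let $\mu\in\C\setminus\{0\}$. There is a $V\in\cN$ such that $T$ has a pole trajectory $\nu(k)$, holomorphic near $k_0$, with $\nu(k_0)=\nu_*$ and $\nu'(k_0)=\mu$.
\end{proposition}

\begin{proof}
For real $v\in X$ put $D=\langle Gv,v\rangle$. The symmetric kernels $G$ and $\partial_kG$ are non--zero; for the second, note that the free radial operator maps it to $-2kG$. So the values of $\langle u,v\rangle$, $D$ and $\partial_kD$ at $(\nu_*,k_0)$ are non--zero polynomial functions of $v$. Fix $v$ so that none of them vanishes.

Let $V=q(\nu)\,v\otimes v$, where $q(\nu)=e^{-\gamma\nu}Q(\nu)(1+\nu)^{-3}$ and $Q$ is a real polynomial of degree at most three. Then
\[
T=-\frac gk\,\frac{q\,\langle u,v\rangle^2}{1-gqD}.
\]
By Hermite interpolation at $\nu_*$ and $\bar\nu_*$, the values $q(\nu_*)$ and $q'(\nu_*)$ can be prescribed freely. Choose them so that $gqD=1$ and $\mu\,\partial_\nu(qD)=-q\,\partial_kD$ at $(\nu_*,k_0)$. The implicit function theorem gives the trajectory.
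\end{proof}

\subsection{A bound on the time advance}

In the one--pole description of \cite[Subsection 5.2]{BDV}, a trajectory $\nu(E)$, with $E=k^2$, contributes $-\arg(\nu(E)-\nu_\ell)$ to the phase--shift $\delta_\ell$. If it passes from left to right below $\nu_\ell$, it therefore contributes the time advance $2\frac{\mathrm d}{\mathrm dE}\arg(\nu(E)-\nu_\ell)$. By Proposition \ref{pr:exist}, this quantity can be arbitrarily large. For the nearest singularity, however, it obeys a bound which is independent of the potential.

We need the following fact. For $\nu>\frac12$ it is in \cite[Subsection 4.3]{BDV}.

\begin{lemma}\label{le:causal}
If $\nu>0$ and $0<\arg k<\frac\pi2$, then $\sigma(\nu,k)\neq0$.
\end{lemma}

\begin{proof}
Here $G=(k^2-H_\nu)^{-1}$, where $H_\nu$ is the Friedrichs realization of $-\partial_R^2+(\nu^2-\frac14)R^{-2}$ in $L^2(0,\infty)$. For $x\in C_c(0,\infty)$ we thus have $\Imag(k^2)\|Gx\|_{L^2}^2=-\Imag\langle Gx,\bar x\rangle$. By density and Fatou's lemma, the left side is at most the right side for every $x\in X$. If $x=gVGx$, then $\langle Gx,\bar x\rangle=g\langle Gx,V\overline{Gx}\rangle$ is real. Hence $Gx=0$, and so $x=0$.
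\end{proof}

\begin{theorem}\label{th:advance}
Let $V\in\cN$ and $I=(E_1,E_2)$, with $0\leqslant E_1<E_0<E_2\leqslant\infty$. Let $\nu(E)$ be holomorphic near $E_0$, with $\sigma(\nu(E),\sqrt E)=0$, $\Imag\nu(E_0)<0$ and $d\doteq|\nu(E_0)-\nu_\ell|<\nu_\ell$. Assume that no singularity of the closed fourth quadrant comes nearer to $\nu_\ell$:
\begin{equation}\label{nearest}
\sigma(\nu,\sqrt E)\neq0\qquad\text{for }E\in I,\quad\Imag\nu\leqslant0,\quad|\nu-\nu_\ell|<d .
\end{equation}
Then
\begin{equation}\label{advance}
2\,\frac{\mathrm d}{\mathrm dE}\arg\big(\nu(E)-\nu_\ell\big)\Big|_{E=E_0}\leqslant\frac1{E_0-E_1}+\frac1{E_2-E_0}.
\end{equation}
\end{theorem}

\begin{proof}
By passing to the limit we may assume $0<E_1<E_2<\infty$. We use the variable $\xi=(\nu-\nu_\ell)/d$. Let $U$ be the open lower half of the unit disc, and $H$ the upper half--plane of $E$. The harmonic measures of $(-1,1)$ in $U$ and of $I$ in $H$ are
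\[
\omega_1(\xi)=\frac2\pi\arctan\frac{1-|\xi|^2}{2|\Imag\xi|},\qquad\omega_2(E)=\frac1\pi\arg\frac{E-E_2}{E-E_1}.
\]
Let $Z$ be the zero set of $\sigma$ in $U\times H$. We claim that
\begin{equation}\label{cross}
\omega_1+\omega_2\leqslant1\qquad\text{on }Z .
\end{equation}
If this fails, then for some $\eta>0$ the pluriharmonic function
\[
\Psi=\omega_1+\omega_2-1+\eta\log\left|\frac{\xi^2-1}2\cdot\frac{(E-E_1)(E-E_2)}{(E-E_1+\rmi)(E-E_2+\rmi)}\right|
\]
has a positive supremum on $Z$. The logarithm is negative, and $\omega_1,\omega_2\leqslant1$. So, along any maximizing sequence, $\omega_1$ and $\omega_2$ stay away from zero and the logarithm stays bounded. Every limit point of such a sequence is therefore a zero of $\sigma$ with $\xi\in U\cup(-1,1)$ and $E\in H\cup I$. Assumption \eqref{nearest} excludes $E\in I$, and Lemma \ref{le:causal} then excludes real $\xi$.

Thus the supremum is attained on a non--empty compact subset of $Z$. By the maximum principle on analytic curves, this subset is open in $Z$. It is then a compact analytic subset of $\C^2$, hence finite. But a holomorphic function of two variables has no isolated zeros. This contradiction proves \eqref{cross}.

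By \eqref{nearest}, $|\xi(E)|$ has a local minimum at $E_0$ on the real axis. So $\xi'(E_0)/\xi(E_0)=\rmi\varpi$ with $\varpi$ real, and the left side of \eqref{advance} is $2\varpi$. We may assume $\varpi>0$. For small $t>0$ the point $\xi(E_0+\rmi t)=\xi(E_0)(1-\varpi t+O(t^2))$ lies in $U$, and
\begin{align*}
\omega_1(\xi(E_0+\rmi t))&=\frac{2\varpi t}{\pi|\Imag\xi(E_0)|}+O(t^2),\\
1-\omega_2(E_0+\rmi t)&=\frac t\pi\Big(\frac1{E_0-E_1}+\frac1{E_2-E_0}\Big)+O(t^2).
\end{align*}
Since $|\Imag\xi(E_0)|\leqslant1$, inequality \eqref{cross} gives \eqref{advance}.
\end{proof}

\begin{remark}
To first order, $\nu(E)-\nu_\ell$ is proportional to $1+\rmi\varpi(E-E_0)$. For $\varpi>0$ this describes an antiresonance of half--width $1/\varpi$. By \eqref{advance}, the half--width is at least the distance from $E_0$ to the nearer end of $I$. If \eqref{nearest} holds at all energies, it is at least $2E_0$. Unlike Wigner's bound \cite{Wig} on the full phase--shift, \eqref{advance} does not contain the range of the interaction.

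Any narrower antiresonance trajectory must therefore be accompanied by singularities of the resolvent which lie closer to $\nu_\ell$. The theorem does not exclude the possibility that these contribute little to $T$.
\end{remark}

\appendix
\section{Bound on the reduced Green function $G_0$}\label{app}

Let $R\leqslant R'$, $\tau_0=\log(R'/R)$ and $\rho(\tau)^2=R^2+R'^2-2RR'\cosh\tau$. The function $J_0(k\rho(\tau))$ is entire in $\tau$, with period $2\pi\rmi$. For $\nu\notin\Z$,
\begin{equation}\label{product}
\frac\pi{\sin\pi\nu}\,J_\nu(kR)\,J_{-\nu}(kR')=\frac1{1-e^{-2\pi\rmi\nu}}\int_{\tau_0}^{\tau_0+2\pi\rmi}e^{-\nu\tau}J_0(k\rho(\tau))\rmd\tau .
\end{equation}
For $R=R'$ this is Neumann's integral \cite[\S5.43]{Wat}. To verify it in general, we compare the coefficients of $(-k^2/4)^n$. They are meromorphic in $\nu$, so we may assume $\Real\nu>n$. Since $\rho^{2n}$ is a linear combination of the $e^{m\tau}$ with $|m|\leqslant n$, the coefficient on the right equals $n!^{-2}\int_{\tau_0}^{+\infty}e^{-\nu\tau}\rho^{2n}\rmd\tau$. The substitution $t=e^{\tau_0-\tau}$ turns this into
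\begin{multline*}
\frac{(R/R')^\nu}{n!^2}\int_0^1t^{\nu-n-1}(1-t)^n(R^2t-R'^2)^n\rmd t\\
=\Big(\frac R{R'}\Big)^\nu\sum_{j+m=n}\frac{R^{2j}R'^{2m}}{j!\,m!}\,\frac{(-1)^m\Gamma(\nu-m)}{\Gamma(\nu+j+1)} .
\end{multline*}
As $(-1)^m\Gamma(\nu-m)\Gamma(1-\nu+m)=\pi/\sin\pi\nu$, this is the coefficient on the left.

\begin{proof}[Proof of Lemma \ref{le:G}]
Deform the path in \eqref{product} to the broken line through $\tau_0$, $0$, $2\pi\rmi$, $\tau_0+2\pi\rmi$. This gives
\begin{equation}\label{G0}
\frac{2G_0(R,R')}{\sqrt{RR'}}=\int_0^{\tau_0}e^{-\nu x}J_0(k\rho(x))\rmd x-\frac\rmi{1-e^{-2\pi\rmi\nu}}\int_0^{2\pi}e^{-\rmi\nu y}J_0(k\rho(\rmi y))\rmd y .
\end{equation}
Conjugating $\nu$ and $k$ conjugates $G_0$, so we may assume $\Imag\nu\leqslant0$. Both exponentials under the integrals then have modulus at most one, and the factor before the second integral is bounded for $\nu\in\cP$. On the paths $0\leqslant\rho\leqslant R+R'$, and $|J_0(z)|\leqslant e^{|\Imag z|}$. Hence, uniformly in $\cP\times\Omega$,
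\[
|G_0(R,R')|\leqslant C\sqrt{RR'}\,\big(1+|\log(R'/R)|\big)\,e^{\alpha(R+R')}.
\]
The right side belongs to $X^*\otimes X^*$, because $R/w(R)\leqslant(1+R)^{-1-\varepsilon}$.

Let $|\nu_j|+|k_j|\to\infty$. By dominated convergence, it suffices to find a subsequence along which both integrals in \eqref{G0} tend to zero for all fixed $R,R'$. If $|k_j|\to\infty$, then $J_0(k_j\rho)\to0$ boundedly wherever $\rho>0$, and we are done. Otherwise we may assume that $k_j$ converges and $|\nu_j|\to\infty$. The factors $J_0(k_j\rho)$ then converge uniformly on the paths. The conclusion follows from the Riemann--Lebesgue lemma, by which the Laplace transform of an integrable function tends to zero at infinity in the closed right half--plane.
\end{proof}

\end{document}
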